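\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title{Isomorphisms of Toeplitz algebras on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all isomorphisms between Toeplitz algebras over the Fock spaces $F^p_\varphi$ on $\C^n$, for $1\le p\le\infty$ and smooth weights whose complex Hessian is bounded above and below. Two such algebras are isomorphic precisely when the exponents agree and some quasi-isometry preserves the symplectic area of every loop, up to an error proportional to its length. These maps, taken modulo bounded displacement, form the outer automorphism group. This is new even for the classical Segal--Bargmann space. As an application, we characterize the weights whose Toeplitz algebra can be described by Weyl operators as in the Gaussian case. All radial weights have this property, while some weights on $\C$ with almost constant Laplacian do not. Over $\C$ there are continuum many non-isomorphic Toeplitz algebras.

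\medskip
\textbf{AMS subject classification:} Primary: 47L80; Secondary: 47B35, 30H20, 46L80, 51F30

\medskip
\textbf{Keywords:} Toeplitz algebras, Fock spaces, coarse geometry, quantization
\end{abstract}

\section{Introduction}

The Toeplitz algebra of a Fock space is the Banach algebra generated by the Toeplitz operators with bounded symbols. For Gaussian weights, its compact and Fredholm elements are well understood \cite{BI,Xia,FH,Ful20}, and Fulsche \cite{Ful22} has extended the theory to non-reflexive spaces. His approach is based on Werner's correspondence theory \cite{Wer}. It rests on the Weyl operators $W_z$, their canonical commutation relations, and the following description.

\begin{thm*}[\cite{Ful20,Ful22}]
For a Gaussian weight and $1\le p<\infty$, the Toeplitz algebra consists of those bounded operators $A$ for which $z\mapsto W_zAW_{-z}$ is norm continuous.
\end{thm*}

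Two problems recorded in \cite{Ful22} have recently been settled: the Berger--Coburn conjecture \cite{Looi} and the correspondence of algebras \cite{Ful26}. A third, raised in its final discussion, concerns non-Gaussian weights, for which the usual Weyl operators are no longer available. For which weights does the Gaussian theory persist? We approach this through a more basic question: when are two Toeplitz algebras isomorphic, and what are the isomorphisms between them? The answer is given by symplectic geometry at large scales.

By a \emph{weight} we mean a smooth function $\varphi:\C^n\to\mathbb R$ such that
\begin{equation}\label{eq:weight}
c|v|^2\le\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial\bar z_k}(z)\,v_j\bar v_k\le C|v|^2,\qquad z,v\in\C^n,
\end{equation}
for some $c,C>0$. The space $F^p_\varphi$ consists of the entire functions $f$ with $fe^{-\varphi}\in L^p(\C^n)$, and $\T^p_\varphi$ is its Toeplitz algebra. The standard Fock spaces correspond to $\varphi=|z|^2/2t$. Each weight gives a symplectic form
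\[
\omega_\varphi=2i\partial\dbar\varphi=d\vartheta_\varphi,\qquad\vartheta_\varphi=2\im\partial\varphi .
\]
A \emph{quasi-isometry} is a map with $C^{-1}|x-y|-C\le|\Phi(x)-\Phi(y)|\le C|x-y|+C$ whose image is $C$-dense. Two maps are \emph{close} if their difference is bounded. Every quasi-isometry is close to a smooth Lipschitz map and has a quasi-inverse, i.e.\ an inverse up to closeness.

\begin{defn}
A Lipschitz quasi-isometry $\Phi$ of $\C^n$ is a \emph{coarse symplectomorphism} from $\varphi$ to $\psi$ if there is $C$ such that
\begin{equation}\label{eq:cs}
\Big|\oint_{\Phi\circ\lambda}\vartheta_\psi-\oint_\lambda\vartheta_\varphi\Big|\le C\operatorname{length}(\lambda)
\end{equation}
for all closed Lipschitz curves $\lambda$. The same name is used for any map close to $\Phi$.
\end{defn}

By Stokes' theorem, \eqref{eq:cs} persists when $\Phi$ is replaced by a close Lipschitz map. It is also stable under composition and quasi-inversion. Hence the coarse symplectomorphisms from $\varphi$ to itself form, modulo closeness, a group $\operatorname{CSp}(\varphi)$. For a Gaussian weight, the real linear maps in this group are exactly the symplectic ones.

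We say that an operator \emph{covers} $\Phi$ if it is a norm limit of integral operators whose kernels decay exponentially away from the graph of $\Phi$; see Section \ref{sec:prel}. Isomorphisms of Banach algebras are bounded, but not necessarily isometric. Our main result is the following.

\begin{thm}[Classification Theorem]\label{thm:main}
Let $\varphi,\psi$ be weights on $\C^n$ and $\C^m$, and let $1\le p,q\le\infty$. Then $\T^p_\varphi\cong\T^q_\psi$ if and only if $p=q$, $n=m$ and there is a coarse symplectomorphism from $\varphi$ to $\psi$. More precisely:
\begin{enumerate}[(1)]
\item Every isomorphism has the form $A\mapsto UAU^{-1}$, where $U:F^p_\varphi\to F^p_\psi$ covers a coarse symplectomorphism. The latter is unique up to closeness.
\item For every coarse symplectomorphism $\Phi$ there is a unitary $U:F^2_\varphi\to F^2_\psi$ whose kernel satisfies $|U(y,x)|\le Ce^{-\varepsilon|y-\Phi(x)|}$. It induces isomorphisms $F^p_\varphi\cong F^p_\psi$ and $\T^p_\varphi\cong\T^p_\psi$ for all $p$ simultaneously.
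\item The resulting map $\operatorname{Aut}(\T^p_\varphi)/\operatorname{Inn}(\T^p_\varphi)\to\operatorname{CSp}(\varphi)$ is an isomorphism of groups.
\end{enumerate}
\end{thm}

Thus the symmetries of the Toeplitz algebra are exactly the quantized large-scale canonical transformations. In particular, every bi-Lipschitz symplectic diffeomorphism is quantized by a unitary operator, without any bounds on higher derivatives and without a semiclassical limit. The question on non-Gaussian weights then has the following answer.

\begin{thm*}
The algebra $\T^2_\varphi$ is the algebra of uniformly continuous operators for an irreducible Weyl system if and only if $\varphi$ is coarsely symplectomorphic to the Gaussian weight. This holds for all radial weights. It fails for some weights on $\C$ whose Laplacian is as close to a constant as we wish.
\end{thm*}

Let us compare Theorem \ref{thm:main} with earlier work. Its classical model is the theorem of Duistermaat and Singer \cite{DS}, which relates order-preserving isomorphisms of algebras of pseudodifferential operators to Fourier integral operators. See also \cite{BG} for Toeplitz operators on compact manifolds. In those settings, the symplectic structure is read off from commutators, using the order filtration. Our algebras come with no such filtration. Operators concentrated along the graph of a bi-Lipschitz map were studied in \cite{CGNR}, where the map is assumed to be symplectic.

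The closest results are the rigidity theorems for uniform Roe algebras \cite{SW,BF,BBFKVW}, their $\ell^p$ versions \cite{CL,BV1}, and the following description of automorphisms.

\begin{thm*}[\cite{BV2}]
For a uniformly locally finite metric space with property A, the outer automorphism group of the uniform Roe algebra is the group of bijective coarse equivalences modulo closeness.
\end{thm*}

We adapt these methods to attach a quasi-isometry to each isomorphism. However, all the algebras $\T^2_\varphi$ over $\C^n$ are full corners of one and the same uniform Roe algebra, so this does not distinguish between weights. The symplectic form is encoded in the $K$-theory class of the corner. The non-triviality of this class is known as an obstruction to localized bases \cite{LT}. What we need is its exact value, and its behaviour under maps that have no local regularity at all.

Section \ref{sec:prel} sets up a sequence space model, and Section \ref{sec:rig} constructs the quasi-isometry. The central part is Section \ref{sec:K}. There we identify the class of the corner with a line bundle over the maximal ideal space of $\operatorname{BUC}(\C^n)$, and prove that this identification is natural under quasi-isometries. Section \ref{sec:proof} completes the proof by a cancellation argument, and Section \ref{sec:app} contains the applications.

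\section{Preliminaries}\label{sec:prel}

We write $X=\C^n$. The positive constants $c,C,\varepsilon$ may change from line to line. Except in Lemma \ref{lem:div}, we identify $f\in F^p_\varphi$ with $fe^{-\varphi}$, so that $F^p_\varphi\subset L^p(X)$. The functions in $F^\infty_\varphi$ vanishing at infinity form the subspace $f^\infty_\varphi$.

Let $P=P_\varphi$ be the orthogonal projection onto $F^2_\varphi$, let $k(y,x)$ be its kernel, and put $k_x=k(\cdot,x)$. The Toeplitz operator with symbol $f\in L^\infty(X)$ is $T_fg=P(fg)$. We use the following facts from \cite{SV}, whose constants depend only on $n$ and the bounds in \eqref{eq:weight}.
\begin{enumerate}[(F1)]
\item $|k(y,x)|\le Ce^{-\varepsilon|y-x|}$, and $|k(y,x)|\ge c$ for $|y-x|\le\varepsilon$.
\item $P$ is a bounded projection of $L^p(X)$ onto $F^p_\varphi$ for $1\le p\le\infty$.
\item On each ball $B(x,2)$ there is a holomorphic $h$ such that $\varphi-\re h$ and its gradient are bounded by $C$.
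\end{enumerate}
For $g=fe^{-\varphi}$ we have $dg-i\vartheta_\varphi g=e^{-\varphi}(\partial f-2f\partial\varphi)$. Cauchy's estimates for $fe^{-h}$ bound this form at $x$ by $C\|g\|_{L^1(B(x,1))}$. Consequently,
\begin{align}
\big\|k_y-e^{-i\int_{[x,y]}\vartheta_\varphi}k_x\big\|_2&\le C|x-y|,\label{eq:transport}\\
\big|\nabla_x\big(k(y,x)k(x,z)\big)\big|&\le Ce^{-\varepsilon|y-x|-\varepsilon|x-z|}.\label{eq:grad}
\end{align}

Let $\Phi$ be a quasi-isometry. An integral operator between function spaces on Euclidean spaces, or on lattices in them, is \emph{$\Phi$-localized} if its kernel satisfies
\[
|A(y,x)|\le Ce^{-\varepsilon|y-\Phi(x)|}
\]
for some $C,\varepsilon$. If $\Phi$ is the identity, we call it \emph{localized}. Such operators are bounded on every $L^p$ by Schur's test, and they preserve vanishing at infinity. Their products and adjoints are localized along the corresponding compositions and quasi-inverses. An operator $F^p_\varphi\to F^p_\psi$ is $\Phi$-localized if it is the restriction of such an operator. It \emph{covers} $\Phi$ if it is a norm limit of $\Phi$-localized ones.

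For a lattice $\Gamma=a\Z^{2n}\subset X$, put $E^p=\ell^p(\Gamma)$ if $p<\infty$, and $E^\infty=c_0(\Gamma)$. We write $\delta_\gamma$ for the unit vectors and $\tau_\kappa$ for the shifts. Let $\W$ be the algebra of localized matrices and $\U^p=\U^p(\Gamma)$ its closure in $\mathcal L(E^p)$. This is the algebra of band-dominated operators, and $\U=\U^2$ is the uniform Roe algebra $\ell^\infty(\Gamma)\rtimes\Gamma$.

Two idempotents $Q_1,Q_2$ in an algebra are \emph{equivalent} if $Q_1=vu$ and $Q_2=uv$ for some of its elements $u,v$. The next lemma rests on a standard argument, cf.\ \cite{Jaf}.

\begin{lem}\label{lem:wiener}
Let $Q_1,Q_2\in\W$ be orthogonal projections which are equivalent in $\U^p$ for some $p$. Then there is $u_0\in\W$ with $u_0^*u_0=Q_1$ and $u_0u_0^*=Q_2$.
\end{lem}
\begin{proof}
Suppose that $A\in\W$ is invertible on $E^p$. For bounded $1$-Lipschitz functions $f$ and small $s>0$ we have $\|e^{sf}Ae^{-sf}-A\|\le Cs$. So, for a fixed small $s$, the operators $e^{sf}A^{-1}e^{-sf}$ are uniformly bounded. Taking truncated distance functions for $f$ gives $A^{-1}\in\W$. The estimate is locally uniform on the resolvent set, so $\W$ is closed under holomorphic functional calculus.

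We may assume $u=Q_2uQ_1$ and $v=Q_1vQ_2$. Approximate them by $u',v'\in\W$ in the same corners. Then $v'u'+1-Q_1$ and $u'v'+1-Q_2$ are invertible on $E^p$, hence in $\W$. Therefore $u':Q_1\ell^2\to Q_2\ell^2$ is bijective, and we take $u_0=u'(u'^*u'+1-Q_1)^{-1/2}$.
\end{proof}

For Gaussian weights, the following description of the Toeplitz algebra is essentially contained in \cite{Xia,Hag,Ful22}. We give a proof covering all weights.

\begin{prop}\label{prop:model}
For all sufficiently small $a$ there is a localized operator $J:L^2(X)\to\ell^2(\Gamma)$ with $J^*J=P$, such that the projection $Q=Q_\varphi=JJ^*\in\W$ satisfies $\inf_\gamma Q_{\gamma\gamma}>0$. For every $p$, the algebra $\T^p_\varphi$ is the closure of the localized operators on $F^p_\varphi$, and $A\mapsto JAJ^*$ is an isomorphism of $\T^p_\varphi$ onto $Q\U^pQ$.
\end{prop}
\begin{proof}
Let $R$ have the kernel $k(\gamma,x)$, and put $S=a^{2n}R^*R$. The kernel of $S$ is a Riemann sum for $k(y,z)=\int k(y,x)k(x,z)\,dx$. By \eqref{eq:grad}, the kernel of $S-P$ is at most $Ca\,e^{-\varepsilon|y-z|}$, with $C,\varepsilon$ independent of $a\le1$. For small $a$, the binomial series for $S^{-1/2}$ on the range of $P$ thus converges in the submultiplicative norm
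\[
\sup_z\int|A(y,z)|e^{\varepsilon|y-z|/2}\,dy,
\]
and also in every $L^p$ operator norm. Multiplying by $P$ shows that $S^{-1/2}$ is localized. Put $J=a^nRS^{-1/2}$. Then $J^*J=P$, and $Q_{\gamma\gamma}=a^{2n}\|S^{-1/2}k_\gamma\|^2$ is bounded below.

Toeplitz operators are localized, and every localized operator on $F^p_\varphi$ lies in $J^*\W J$. It remains to prove $J^*\U^pJ\subset\T^p_\varphi$. Consider the closed subspace
\[
\mathcal S=\{A\in\U^p:R^*AR\in\T^p_\varphi\}.
\]
It contains each bounded diagonal matrix $D$: by \eqref{eq:grad}, $R^*DR$ is the limit, as $\rho\to0$, of the Toeplitz operators with symbols $\sum_\gamma D_\gamma1_{B(\gamma,\rho)}/|B(0,\rho)|$. In particular, $S$ and $S^{-1/2}$ belong to $\T^p_\varphi$. So it suffices to show $\mathcal S=\U^p$.

Put $G=RR^*$ and let $G_\nu$ be its $\nu$-th diagonal. If $A,A'\in\mathcal S$, then $AGA'\in\mathcal S$. Let $\Sigma$ be the set of $\kappa\in\Gamma$ such that $\mathcal S$ contains all bounded matrices supported on the $\kappa$-th diagonal. Take $A,A'$ supported on diagonals $\kappa,\kappa'\in\Sigma$. For each character $\chi$ of $\Gamma$, viewed as a diagonal matrix, $\mathcal S$ contains
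\[
(A\chi)G(\bar\chi A')=\sum_\nu\chi(\nu)AG_\nu A'.
\]
The series converges in norm, so integration over $\chi$ gives $AG_\nu A'\in\mathcal S$. If $|\nu|\le a$ and $a$ is small, the entries of $G_\nu$ are bounded away from zero by (F1). Hence $\kappa+\nu+\kappa'\in\Sigma$. Since $0\in\Sigma$, we get $\Sigma=\Gamma$.
\end{proof}

A matrix has the same norm on $c_0$ as on $\ell^\infty$. Hence the Toeplitz algebras over $F^\infty_\varphi$ and $f^\infty_\varphi$ are isomorphic by restriction. Likewise, an operator on $f^\infty_\varphi$ that covers a quasi-isometry extends canonically to $F^\infty_\varphi$. We may therefore work on $QE^p$ for all $p$.

\section{From isomorphisms to quasi-isometries}\label{sec:rig}

In the following proof, the first step is Eidelheit's argument \cite{Eid}, and the second is the category argument of Braga and Farah \cite{BF}.

\begin{prop}\label{prop:rig}
Let $\alpha:\T^p_\varphi\to\T^q_\psi$ be an isomorphism. Then $p=q$, $n=m$ and $\alpha(A)=UAU^{-1}$, where $U$ covers a quasi-isometry $\Phi$ and $U^{-1}$ covers a quasi-inverse of $\Phi$. Such a $U$ is unique up to a scalar, and $\Phi$ is unique up to closeness.
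\end{prop}
\begin{proof}
We regard $\alpha$ as an isomorphism $Q_1\U^p(\Gamma_1)Q_1\to Q_2\U^q(\Gamma_2)Q_2$.

\emph{Step 1.} The first algebra contains the rank one operators $\zeta\otimes\eta$, where $\zeta\in Q_1E^p$ and $\eta$ is any row of $Q_1$. These rows separate the points of $Q_1E^p$. The same holds for the second algebra. In either algebra $\mathcal A$, a non-zero idempotent $e$ therefore has rank one exactly when $e\mathcal Ae=\C e$.

Fix such an idempotent $e=\xi\otimes\eta$, and let $\xi'$ span the range of $\alpha(e)$. The conditions $A\xi=0$, $Ae=0$ and $\alpha(A)\xi'=0$ are equivalent. So $U(A\xi)=\alpha(A)\xi'$ defines a bijection $Q_1E^p\to Q_2E^q$ which implements $\alpha$. It is bounded, since $U\zeta=\alpha(\zeta\otimes\eta)\xi'$. For $p\ne q$, the spaces $E^p$ and $E^q$ have no isomorphic infinite-dimensional closed subspaces. Hence $p=q$.

Put $u=UQ_1$ and $v=U^{-1}Q_2$. Then $vu=Q_1$, $uv=Q_2$ and $u\,\U^p(\Gamma_1)v\subset\U^p(\Gamma_2)$. The situation is symmetric in $u$ and $v$.

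\emph{Step 2.} Let $Z$ be the unit ball of $\ell^\infty(\Gamma_1)$, which is compact in the product topology. Let $\mathcal B_r$ be the space of bounded matrices on $\Gamma_2$ of band width at most $r$. We claim that for each $\kappa\in\Gamma_1$ and $\epsilon>0$ there is $r$ with
\begin{equation}\label{eq:uniform}
\operatorname{dist}(uD\tau_\kappa v,\mathcal B_r)\le\epsilon\qquad\text{for all }D\in Z.
\end{equation}
The map $D\mapsto uD\tau_\kappa v$ is strongly continuous. Bounded sequences in $\mathcal B_r$ have entrywise convergent subsequences, and the norm is lower semicontinuous under entrywise limits. Thus the set $Z_r$ of those $D$ for which the distance is at most $\epsilon/3$ is closed. These sets exhaust $Z$. By Baire's theorem, some $Z_r$ contains all $D$ with certain prescribed values on a finite set $F$. Any $D\in Z$ vanishing on $F$ is a difference of two such elements. The $D\in Z$ supported in $F$ form a norm compact set, so they all lie in $Z_r$ after enlarging $r$. This proves \eqref{eq:uniform}.

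\emph{Step 3.} For $\gamma\in\Gamma_1$, let $\xi_\gamma$ be the $\gamma$-th column of $u$ and $\eta_\gamma$ the $\gamma$-th row of $v$. Their norms in $\ell^p$ and $\ell^{p'}$, respectively, are uniformly bounded. Applying \eqref{eq:uniform} with $\kappa=0$ and $D=1_{\{\gamma\}}$ gives
\begin{equation}\label{eq:product}
\|1_Y\xi_\gamma\|_p\,\|1_{Y'}\eta_\gamma\|_{p'}\le\epsilon\qquad\text{if }\operatorname{dist}(Y,Y')>r.
\end{equation}
The measure $|\xi_\gamma\eta_\gamma|$ on $\Gamma_2$ has mass at least $(Q_1)_{\gamma\gamma}\ge c$. Choose a point $x_\gamma$ whose real coordinates are medians of this measure. Every closed coordinate half-space $Y'$ with $x_\gamma$ on its boundary has measure at least $c/2$. By H\"older's inequality, $\|1_{Y'}\eta_\gamma\|_{p'}$ is then bounded below. Now \eqref{eq:product} shows that the part of $\xi_\gamma$ outside the cube of side $2r$ centred at $x_\gamma$ has norm at most $C\epsilon$.

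So the columns of $u$ are uniformly concentrated near the points $x_\gamma$, and a cube of fixed size about $x_\gamma$ has measure at least $c/2$. In this cube we can choose $\Phi(\gamma)\in\Gamma_2$ such that, with a new constant $c$,
\begin{equation}\label{eq:entries}
|u_{\Phi(\gamma),\gamma}|\ge c,\qquad|v_{\gamma,\Phi(\gamma)}|\ge c.
\end{equation}
The matrix $u1_{\{\gamma\}}\tau_\kappa v=\xi_\gamma\otimes\eta_{\gamma-\kappa}$ has an entry of modulus at least $c^2$ at $(\Phi(\gamma),\Phi(\gamma-\kappa))$. Using \eqref{eq:uniform} for the generators $\kappa$ of $\Gamma_1$, we see that $\Phi$ is Lipschitz.

By symmetry, there is a Lipschitz map $\Psi:\Gamma_2\to\Gamma_1$ such that the columns $v\delta_\mu$ are uniformly concentrated near $\Psi(\mu)$. By \eqref{eq:entries}, $\Psi\Phi$ is close to the identity. The same holds for $\Phi\Psi$. Thus $\Phi$ is a quasi-isometry, and comparing volume growth gives $n=m$.

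\emph{Step 4.} The operator $M\delta_\gamma=\delta_{\Phi(\gamma)}$ is bounded, since the fibres of $\Phi$ have bounded cardinality. Averaging over the compact group of unimodular diagonal matrices, we obtain
\[
\int uDv\,MD^{-1}\,dD=u\Delta,\qquad\Delta=\operatorname{diag}\big(v_{\gamma,\Phi(\gamma)}\big).
\]
By \eqref{eq:uniform}, each integrand is within distance $\epsilon\|M\|$ of the matrices supported in $\{(\mu,\gamma):|\mu-\Phi(\gamma)|\le r\}$. This condition is convex and, as in Step 2, closed under entrywise limits. It therefore holds for $u\Delta$. Since $\Delta$ is invertible by \eqref{eq:entries}, $u$ is a norm limit of $\Phi$-localized matrices. The same argument applies to $v$ and $\Psi$. We now transfer $U$ back to the Fock spaces by Proposition \ref{prop:model}.

Two operators implementing $\alpha$ differ by one that commutes with all $k_x\otimes k_y$, so they are proportional on the span of the $k_x$. An operator covering a quasi-isometry is determined by its values on this span. Finally, the vectors $Uk_x$ are bounded below in norm and uniformly concentrated near $\Phi(x)$. This determines $\Phi$ up to closeness.
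\end{proof}

\section{The class of the Fock space}\label{sec:K}

Let $B=\operatorname{BUC}(X)$ be the algebra of bounded uniformly continuous functions. In this section, $\Phi$ is a smooth Lipschitz quasi-isometry of $X$. Composition with $\Phi$ defines a homomorphism $\Phi^*:B\to B$. Close Lipschitz maps give homotopic homomorphisms, by linear interpolation. Hence $\Phi^*$ is bijective on $K_0(B)$. Similarly, the topological degree of $\Phi$ is $\pm1$.

\subsection{Line bundles}

Let $\vartheta$ be a smooth real $1$-form on $X$ with $d\vartheta$ bounded. Denote by $L(\vartheta)$ the $B$-module of bounded functions $g$ such that
\[
\sup_{|x-y|\le s}\big|g(y)-e^{i\int_{[x,y]}\vartheta}g(x)\big|\to0,\qquad s\to0.
\]
Note that $L(0)=B$, $\overline{L(\vartheta)}=L(-\vartheta)$ and $L(\vartheta)L(\vartheta')\subset L(\vartheta+\vartheta')$.

\begin{lem}\label{lem:line}
\begin{enumerate}[(1)]
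\item $L(\vartheta)$ is finitely generated and projective of rank one, and $\Phi^*[L(\vartheta)]=[L(\Phi^*\vartheta)]$.
\item $[L(\vartheta)]=[L(\vartheta')]$ in $K_0(B)$ if and only if $|\oint_\lambda(\vartheta-\vartheta')|\le C\operatorname{length}(\lambda)$ for all loops $\lambda$. In that case $\vartheta-\vartheta'-d\theta$ is bounded for some locally Lipschitz function $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a real $\rho\in C_c^\infty(X)$ with $\sum_{\nu\in\Z^{2n}}\rho(x-\nu)^2=1$. Split $\Z^{2n}$ into the cosets $I_1,\dots,I_N$ of a sublattice, so sparse that the translates of $\rho$ by each coset have disjoint supports. By Stokes' theorem, the functions
\[
g_j(x)=\sum_{\nu\in I_j}\rho(x-\nu)\,e^{i\int_{[\nu,x]}\vartheta}
\]
belong to $L(\vartheta)$. They satisfy $\sum|g_j|^2=1$. For any family with these two properties, $g\mapsto(g\bar g_j)_j$ identifies $L(\vartheta)$ with the range of the rank one projection $(\bar g_ig_j)\in M_N(B)$. The functions $g_j\circ\Phi$ form such a family in $L(\Phi^*\vartheta)$, again by Stokes' theorem.

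(2) Put $\alpha=\vartheta-\vartheta'$. Line bundles with the same $K$-class are isomorphic, as one sees by taking determinants. By the description in (1), an isomorphism is multiplication by an element of $L(\alpha)$ that is bounded away from zero. So the classes agree exactly when $L(\alpha)$ contains a function $e^{i\theta}$ with $\theta$ real and continuous.

Given such a $\theta$, there is $s>0$ with $|\theta(y)-\theta(x)-\int_{[x,y]}\alpha|\le1$ for $|x-y|\le s$. Inscribing a polygon in $\lambda$ and using that $d\alpha$ is bounded, we get $|\oint_\lambda\alpha|\le C(\operatorname{length}(\lambda)+1)$. Running through $\lambda$ many times removes the additive constant.

Conversely, assume the inequality and set
\[
\theta(x)=\inf_\lambda\Big(\int_\lambda\alpha+C\operatorname{length}(\lambda)\Big),
\]
where the infimum is over all paths from $0$ to $x$. It is finite, and $|\theta(y)-\theta(x)-\int_{[x,y]}\alpha|\le C|x-y|$. Hence $e^{i\theta}\in L(\alpha)$ and $\alpha-d\theta$ is bounded.
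\end{proof}

Thus \eqref{eq:cs} says that $\Phi^*\omega_\psi-\omega_\varphi$ has a bounded primitive, i.e.\ is $d$(bounded) in the sense of Gromov \cite{Gro}.

\begin{lem}\label{lem:degree}
If $\Phi$ satisfies \eqref{eq:cs}, then $\deg\Phi=1$, and for $f\in C_c^\infty(X)$,
\begin{equation}\label{eq:volume}
\Big|\int f\,\omega_\psi^n-\int(f\circ\Phi)\,\omega_\varphi^n\Big|\le C\int|\nabla(f\circ\Phi)|.
\end{equation}
\end{lem}
\begin{proof}
We have $\Phi^*\omega_\psi^n-\omega_\varphi^n=d\eta\wedge\Omega$, where $\eta$ is a bounded $1$-form and $\Omega=\sum_j\Phi^*\omega_\psi^j\wedge\omega_\varphi^{n-1-j}$ is closed and bounded. Integration by parts gives \eqref{eq:volume} with a factor $\deg\Phi$ in front of the first integral. Replace a non-zero $f\ge0$ by $f(\cdot/r)$ and let $r\to\infty$. Both integrals on the left are positive and of order $r^{2n}$, while the right side is $O(r^{2n-1})$. Hence $\deg\Phi>0$.
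\end{proof}

\subsection{The index map}

We use the standard index theory of operators on Hilbert modules, for which we refer to \cite{Bla}. Let $\E=\E(\Gamma)$ consist of the bounded uniformly continuous maps $\xi:X\to\ell^2(\Gamma)$ with
\[
\lim_{r\to\infty}\sup_x\big\|1_{\{|\gamma-x|>r\}}\,\xi(x)\big\|=0.
\]
This is a full, countably generated Hilbert $B$-module, on which $\U$ acts pointwise.

Let $b(x,\gamma)$ be a bounded function such that, for each $r$, the functions $b(\cdot,\gamma)$ on the balls $|x-\gamma|\le r$ have a common modulus of continuity. Then $b$ acts on $\E$ by multiplication, and it is compact if it tends to $0$ as $|x-\gamma|\to\infty$. We call a matrix-valued function of this kind \emph{admissible} if
\[
b^*b\to1,\qquad b(x,\gamma+\kappa)-b(x,\gamma)\to0\qquad(|x-\gamma|\to\infty)
\]
for each $\kappa\in\Gamma$. An admissible $b$ commutes with $\U$ modulo compact operators. For a projection $Q$ over $\U$, the compression $QbQ$ is therefore Fredholm and has an index in $K_0(B)$. The index is constant along a family $b_T$, with $T$ in a compact interval, if these conditions hold uniformly in $T$ and the continuity is joint in $(x,T)$. Indeed, such a family is a Fredholm operator over the continuous $B$-valued functions on the interval.

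Let $\Lambda$ be the exterior algebra of $\C^n$, graded by parity. Let $\iota_w=\sum w_j\iota_j$ be contraction with $w\in\C^n$, and put $\cl(w)=\iota_w+\iota_w^*$, so that $\cl(w)^2=|w|^2$. Write $\cl^+(w)$ for the part mapping even to odd elements. Its restriction to the unit sphere $\mathbb S\subset X$ generates $K_1(C(\mathbb S))\cong\Z$. With $b_0(w)=(1+|w|^2)^{-1/2}\cl^+(w)$, we define
\[
\beta:K_0(\U)\to K_0(B),\qquad\beta[Q]=\operatorname{ind}\big(Q\,b_0(\gamma-x)\,Q\big).
\]

\begin{prop}\label{prop:bott}
The map $\beta$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\Gamma$ act on $X$ by translations. By Kasparov's equivariant Bott periodicity \cite{Kas}, the class in $KK^\Gamma(\C,C_0(X))$ defined by $b_0$ is invertible. By descent, it induces an isomorphism
\[
K_0(A\rtimes\Gamma)\to K_0\big((C_0(X)\otimes A)\rtimes\Gamma\big)
\]
for every $\Gamma$-$C^*$-algebra $A$; the non-separable case follows by inductive limits. Take $A=\ell^\infty(\Gamma)$. Let $f\in C_0(X,\ell^\infty(\Gamma))$ act on $\E$ by multiplication with $f(\gamma-x)(\gamma)$, and let $\Gamma$ act by shifts. This identifies the second crossed product with the compact operators on $\E$. The isomorphism above, followed by the Morita equivalence given by $\E$, is $\beta$.
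\end{proof}

\subsection{Computation of the class}

We will show that $\beta[Q_\varphi]$ is the line bundle spanned by the reproducing kernels. This requires a uniform division lemma, which we prove by H\"ormander's double complex method \cite{Hor67}. In the lemma, $v$ and $w$ are holomorphic functions, without the factor $e^{-\varphi}$.

\begin{lem}\label{lem:div}
Let $x\in X$ and $v\in F^2_\varphi\otimes\Lambda$. Assume that $\iota_{z-x}v(z)=0$ for all $z$, and that the component of $v$ of degree zero vanishes at $x$. Then $v=\iota_{z-x}w$ for an entire $w$ with no component of degree zero and
\[
\|(1+|z-x|)\,we^{-\varphi}\|_2\le C\|ve^{-\varphi}\|_2 .
\]
The constant is independent of $x$.
\end{lem}
\begin{proof}
All constants will depend only on $n$ and the bounds in \eqref{eq:weight}, so we may take $x=0$. Write $\iota=\iota_z$ and $\|g\|_{(s)}=\|(1+|z|)^sge^{-\varphi}\|_2$. For large $\rho$, the function $\varphi-\frac s2\log(\rho^2+|z|^2)$ is again a weight. By H\"ormander's theorem \cite[Section 4.4]{Hor}, every $\dbar$-closed $(0,j)$-form $g$ with $j\ge1$ is therefore equal to $\dbar\eta$ for some $\eta$ with $\|\eta\|_{(s)}\le C_s\|g\|_{(s)}$.

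We first solve the problem near $0$. Regard $\Lambda$-valued holomorphic functions as holomorphic forms. Then $N=\iota\partial+\partial\iota$ multiplies a homogeneous form by its total degree, and $N$ commutes with $\iota$. With $h$ from (F3), put $w_*=e^h\partial N^{-1}(e^{-h}v)$. This is well defined, as $e^{-h}v$ has no term of total degree zero. We have $\iota w_*=v$, and Cauchy's estimates give $|w_*|e^{-\varphi}\le C\|v\|_{(0)}$ on the unit ball.

Away from $0$, the matrix $\sigma=|z|^{-2}\iota^*$ satisfies $\iota\sigma+\sigma\iota=1$. We let $\dbar$ act componentwise, so that it commutes with $\iota$. Choose a smooth cut-off $\chi$, supported in the unit ball and equal to $1$ near $0$. Define
\[
w_0=\chi w_*+(1-\chi)\sigma v,\qquad w_j=\sigma\dbar w_{j-1}\quad(1\le j\le n).
\]
The forms $\dbar w_{j-1}$ vanish near $0$. By induction, $\iota w_0=v$ and $\iota w_j=\dbar w_{j-1}$. On the unit ball, each $w_j$ is a combination of $v$ and $w_*$ with fixed smooth coefficients. Outside it, $|w_j|\le C|z|^{-1-2j}|v|$. Hence $\|w_j\|_{(j+1)}\le C\|v\|_{(0)}$.

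Put $g_n=w_n$, which is $\dbar$-closed for reasons of degree. For $j=n,\dots,1$, solve $\dbar\eta_{j-1}=g_j$ with $\|\eta_{j-1}\|_{(j+1)}\le C\|g_j\|_{(j+1)}$, and set $g_{j-1}=w_{j-1}-\iota\eta_{j-1}$. Then $\dbar g_{j-1}=\iota(w_j-g_j)=0$ and $\|g_{j-1}\|_{(j)}\le C\|v\|_{(0)}$. So $g_0$ is entire, satisfies $\iota g_0=v$ and obeys the required bound. We obtain $w$ by discarding its component of degree zero.
\end{proof}

\begin{thm}\label{thm:class}
For every weight, $\beta[Q_\varphi]=[L(\vartheta_\varphi)]$.
\end{thm}
\begin{proof}
Write $Q=Q_\varphi$. Multiplication by $\cl(\gamma-x)$ is an odd, regular, self-adjoint operator on $\E\otimes\Lambda$ with compact resolvent. Its commutator with $Q$ is a matrix over $\W$, hence bounded. So its compression to $Q\E\otimes\Lambda$ has the same properties, and the index of the compression is $\beta[Q]$.

Consider the unbounded Toeplitz operators $\D_x=P\cl(z-x)$ on the domain $\{u\in F^2_\varphi\otimes\Lambda:|z|u\in L^2\}$. The operators $Jz_j-\gamma_jJ$ are localized, where $z_j,\gamma_j$ are the coordinate functions. Therefore
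\[
J\D_xJ^*-Q\cl(\gamma-x)Q
\]
is an odd self-adjoint matrix over $\W$ that does not depend on $x$. Bounded perturbations do not change the index. Thus the family $J\D_xJ^*$ defines a regular self-adjoint operator $\D$ with compact resolvent and index $\beta[Q]$.

We determine the kernel. Write $\iota=\iota_{z-x}$ and $\iota^\dagger=P\iota^*$, so that $\D_x=\iota+\iota^\dagger$. The reproducing property gives $\D_x(k_x\otimes1)=0$. Since $\iota^2=0$, we have $\|\D_xu\|^2=\|\iota u\|^2+\|\iota^\dagger u\|^2$ on the domain.

Let $u$ in the domain be orthogonal to $k_x\otimes1$. This means that its component of degree zero vanishes at $x$. Lemma \ref{lem:div} gives $\iota u=\iota w$ with $\|w\|\le C\|\iota u\|$. Applied again, it gives $u-w=\iota w'$ with $\|w'\|\le C\|u-w\|$. Hence
\[
\|u\|^2=\langle u,w\rangle+\langle\iota^\dagger u,w'\rangle\le C\|\D_xu\|\big(\|u\|+\|\D_xu\|\big),
\]
and so $\|u\|\le C\|\D_xu\|$, uniformly in $x$.

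It follows that $0$ is isolated in the spectrum of $\D$. Its kernel is even and consists of the elements of $\E$ of the form $x\mapsto g(x)Jk_x$. By (F1) and \eqref{eq:transport}, such a map belongs to $\E$ exactly when $g\in L(\vartheta_\varphi)$. The index of $\D$ is the class of this module.
\end{proof}

\subsection{Naturality under quasi-isometries}

The definition of $\beta$ uses the linear structure of $X$, which $\Phi$ does not respect. We will compare the two by looking at $\Phi$ on all large scales at once. The resulting data live on a hyperbolic half-space, where the following lemma applies.

\begin{lem}\label{lem:half}
Let $H=X\times[R,\infty)$, $R>0$, carry the metric $(|dx|^2+dy^2)/y^2$, and let $B_H$ be the algebra of bounded uniformly continuous functions on $H$. Then restriction to $y=R$ maps $K_0(B_H)$ into $\Z[1]\subset K_0(B)$.
\end{lem}
\begin{proof}
Let $e\in M_N(B_H)$ be a projection. Average $e(x+yv,ys)$ against a smooth probability density supported near $(v,s)=(0,1)$, in $s\ge1$, and take a spectral projection. This replaces $e$ by an equivalent smooth projection whose Euclidean gradient is at most $C/y$. The connection $e\,d$ on its range has curvature $e\,de\wedge de$, of Euclidean norm at most $C/y^2$.

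Fix $L>R$ and an orthonormal basis of the fibre at $(0,L)$. For $|x|\le L$, transport it in parallel along the segment to $(x,L)$, and then vertically down to $(x,R)$. The covariant derivatives in $x$ of the resulting frame are bounded by the integral of the curvature along the path, which is at most
\[
L\cdot\frac C{L^2}+\int_R^L\frac C{y^2}\,dy\le\frac{2C}R.
\]
As $de$ is bounded, these frames are Lipschitz uniformly in $L$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $L\to\infty$ to a Lipschitz orthonormal frame for $e(\cdot,R)$ on all of $X$. So $e(\cdot,R)$ defines a free $B$-module.
\end{proof}

Given $\Gamma$ and $\Phi$, every sufficiently fine lattice $\Gamma'$ admits an injective map $\tilde\Phi:\Gamma\to\Gamma'$ close to $\Phi$, because each unit cube contains $\Phi(\gamma)$ for only boundedly many $\gamma$. The isometry $V\delta_\gamma=\delta_{\tilde\Phi(\gamma)}$ is $\Phi$-localized, and $V\U(\Gamma)V^*\subset\U(\Gamma')$.

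\begin{thm}\label{thm:natural}
For every projection $Q\in\U(\Gamma)$,
\[
\Phi^*\beta[VQV^*]=\deg\Phi\cdot\beta[Q].
\]
\end{thm}
\begin{proof}
Changing coefficients along $\Phi^*$ turns $\E(\Gamma')$ into the module of bounded uniformly continuous maps $X\to\ell^2(\Gamma')$ whose value at $x$ is uniformly concentrated near $\Phi(x)$. The operator $V$ identifies $Q\E(\Gamma)$ with the range of $VQV^*$ in this module. Hence the left side is the index of $QbQ$, where
\[
b(x,\gamma)=b_0\big(\tilde\Phi(\gamma)-\Phi(x)\big).
\]

Choose $R\ge1$ such that $|\Phi(x+yv)-\Phi(x)|\ge cy$ for $y\ge R$ and $v\in\mathbb S$. Put
\[
\Theta(x,y,v)=\cl^+\Big(\frac{\Phi(x+yv)-\Phi(x)}{|\Phi(x+yv)-\Phi(x)|}\Big).
\]
Its derivatives in $x$ and $y$ are $O(1/y)$, and its derivatives in $v$ are bounded. So $\Theta$ is a unitary matrix over $B_H\otimes C(\mathbb S)$. For $T\in[R,\infty]$ and $r\ge0$, define
\[
b_T(x,x+rv)=\min(1,r)\,\Theta\big(x,\min(\max(r,R),T),v\big).
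\]
For $r\ge1$, the gradient of $b_T(x,\cdot)$ at $x+rv$ is $O(1/r)$, uniformly in $x$ and $T$. For $r\le r_0$, the function is uniformly continuous in all variables and independent of $T\ge r_0$. So $(b_T)$ is an admissible family over the compact interval $[R,\infty]$. Moreover, $b-b_\infty\to0$ as $|x-\gamma|\to\infty$. Therefore $\operatorname{ind}(QbQ)=\operatorname{ind}(Qb_RQ)$.

Send $f\in B\otimes C(\mathbb S)$ to the compression by $Q$ of the function $(x,x+rv)\mapsto\min(1,r)f(x,v)$. Modulo compact operators on $Q\E$, this is a $*$-homomorphism. Taking indices gives a homomorphism
\[
I:K_1(B\otimes C(\mathbb S))\to K_0(B)
\]
with $I[\cl^+]=\beta[Q]$ and $I[\Theta(\cdot,R,\cdot)]=\operatorname{ind}(Qb_RQ)$. It vanishes on the image of $K_1(B)$, because unitary matrices over $B$ lift to unitaries commuting with $Q$.

By Bott periodicity, $K_1(A\otimes C(\mathbb S))=K_1(A)\oplus\big(K_0(A)\times[\cl^+]\big)$, naturally in the unital $C^*$-algebra $A$. Decompose $[\Theta]$ in this way for $A=B_H$, and restrict to $y=R$. Lemma \ref{lem:half} yields
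\[
[\Theta(\cdot,R,\cdot)]=w+d\,[\cl^+],\qquad w\in K_1(B),\ d\in\Z.
\]
Evaluating at $x=0$ shows that $d=\deg\Phi$. Applying $I$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:K}
Let $Q_\varphi\in\U(\Gamma)$ and $Q_\psi\in\U(\Gamma')$ be as in Proposition \ref{prop:model}. Then $[VQ_\varphi V^*]=[Q_\psi]$ in $K_0(\U(\Gamma'))$ if and only if $\Phi$ is a coarse symplectomorphism from $\varphi$ to $\psi$.
\end{cor}
\begin{proof}
The map $\Phi^*\beta$ is injective. By Theorems \ref{thm:class} and \ref{thm:natural} and Lemma \ref{lem:line}(1),the two classes agree exactly when
\[
\deg\Phi\cdot[L(\vartheta_\varphi)]=[L(\Phi^*\vartheta_\psi)].
\]
If this holds, comparing ranks gives $\deg\Phi=1$, and Lemma \ref{lem:line}(2) gives \eqref{eq:cs}. The converse follows from Lemmas \ref{lem:line}(2) and \ref{lem:degree}.
\end{proof}

\section{The Classification Theorem}\label{sec:proof}

Equality in $K_0$ gives only a stable equivalence of projections. To remove the stabilization, we follow Rieffel's method for rotation algebras \cite{Rie2}. It uses two results.
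\begin{enumerate}[(C1)]
\item (Warfield \cite{War}.) Let $M,M',N$ be modules over a ring. Suppose that $\operatorname{End}(N)$ has Bass stable rank at most $r$ and that $N^r$ is a direct summand of $M$. Then $M\oplus N\cong M'\oplus N$ implies $M\cong M'$.
\item (Rieffel \cite{Rie1}.) For a unital $C^*$-algebra $A$, the Bass stable rank is at most the topological stable rank $\operatorname{tsr}A$, and $\operatorname{tsr}(A\rtimes\Z)\le\operatorname{tsr}A+1$.
\end{enumerate}
Since $\operatorname{tsr}\ell^\infty=1$, the Bass stable rank of $\U\cong\ell^\infty(\Z^{2n})\rtimes\Z^{2n}$ is at most $2n+1$.

\begin{lem}\label{lem:cancel}
Every projection $Q'\in\U$ with $[Q']=[Q_\psi]$ is equivalent to $Q_\psi$.
\end{lem}
\begin{proof}
Let $e_j$ be the projection onto $\ell^2(j\Gamma)$. The diagonal of $Q_\psi$ is bounded below, and its other entries decay exponentially. For large $j$, the element $e_jQ_\psi e_j$ is therefore invertible in $e_j\U e_j$. The partial isometry $Q_\psi e_j(e_jQ_\psi e_j)^{-1/2}$ shows that $e_j\U$ is a direct summand of $M=Q_\psi\U$.

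Put $N=e_{2j}\U$. Splitting lattices into cosets, we find that $e_j\U\cong N^{2^{2n}}$ and that $\U$ is a finite direct sum of copies of $N$. Furthermore, $\operatorname{End}(N)=e_{2j}\U e_{2j}\cong\U$ has stable rank at most $2n+1\le2^{2n}$. The hypothesis gives $M\oplus N^s\cong Q'\U\oplus N^s$ for some $s$. By (C1), we can cancel the copies of $N$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $U$ and $\Phi$ be given by Proposition \ref{prop:rig}. We may take $\Phi$ smooth and Lipschitz. Choose $\Gamma,\Gamma'$ and $V$ as in Corollary \ref{cor:K}. The operators
\[
u=J_\psi UJ_\varphi^*V^*,\qquad v=VJ_\varphi U^{-1}J_\psi^*
\]
are norm limits of localized matrices, so they belong to $\U^p(\Gamma')$. They satisfy $vu=VQ_\varphi V^*$ and $uv=Q_\psi$. By Lemma \ref{lem:wiener}, these two projections are also equivalent in $\U(\Gamma')$. By Corollary \ref{cor:K}, $\Phi$ is a coarse symplectomorphism.

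(2) By Corollary \ref{cor:K} and Lemma \ref{lem:cancel}, the projections $VQ_\varphi V^*$ and $Q_\psi$ are equivalent in $\U(\Gamma')$. Lemma \ref{lem:wiener} provides a localized partial isometry $u_0$ from the first to the second. Then
\[
U=J_\psi^*u_0VJ_\varphi
\]
is $\Phi$-localized, with $U^*U=P_\varphi$ and $UU^*=P_\psi$. These identities between kernels hold on every $L^p$, so $U:F^p_\varphi\to F^p_\psi$ is invertible for all $p$. Conjugation by $U$ and by its inverse preserves localized operators. By Proposition \ref{prop:model}, it maps $\T^p_\varphi$ onto $\T^p_\psi$.

(3) If $U_1,U_2$ cover $\Phi_1,\Phi_2$, then $U_2U_1$ covers $\Phi_2\Phi_1$. So (1) defines a homomorphism $\operatorname{Aut}(\T^p_\varphi)\to\operatorname{CSp}(\varphi)$, which is onto by (2). An automorphism lies in its kernel exactly when $U$ and $U^{-1}$ cover the identity. By Proposition \ref{prop:model}, this means that both belong to $\T^p_\varphi$.
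\end{proof}

\section{Applications of the Classification Theorem}\label{sec:app}

We call a weight \emph{standard} if it is coarsely symplectomorphic to $\varphi_0=|z|^2/2$. A \emph{Weyl system} is a strongly continuous family of unitaries $(W_z)_{z\in\C^n}$ with $W_zW_w=e^{-i\im(z\cdot\bar w)}W_{z+w}$.

\begin{thm}\label{thm:weyl}
For a weight $\varphi$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\varphi$ is standard.
\item There is an irreducible Weyl system on $F^2_\varphi$ such that, for $p=2$,
\begin{equation}\label{eq:C1}
\T^p_\varphi=\{A\in\mathcal L(F^p_\varphi):z\mapsto W_zAW_{-z}\text{ is norm continuous}\}.
\end{equation}
\end{enumerate}
In this case the $W_z$ can be chosen to lie in $\T^p_\varphi$ and to be uniformly bounded on $F^p_\varphi$ for every $p$, with \eqref{eq:C1} valid for all $1\le p<\infty$.
\end{thm}
\begin{proof}
For $\varphi_0$, the usual Weyl operators are localized isometries of each $F^p_{\varphi_0}$, and \eqref{eq:C1} is the theorem of \cite{Ful20,Ful22} quoted in the introduction. If $\varphi$ is standard, we transport them by the operator $U$ from Theorem \ref{thm:main}(2). Conversely, assume (2). By the Stone--von Neumann theorem, the given system is unitarily equivalent to the usual one. Hence $\T^2_\varphi\cong\T^2_{\varphi_0}$, and Theorem \ref{thm:main} applies.
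\end{proof}

For a standard weight, the correspondence theorem and the Fredholm criterion of \cite{Ful22} can thus be transported to $\T^p_\varphi$. The vectors $Uk_z$ take the place of the Gaussian reproducing kernels. We next give a large class of examples.

\begin{cor}
Every radial weight on $\C^n$ is standard. Two weights that differ by a Lipschitz function have isomorphic Toeplitz algebras.
\end{cor}
\begin{proof}
Let $\varphi=g(|z|^2)$. By \eqref{eq:weight}, the function $(sg'(s))'$ lies between two positive constants, and hence so does $g'$. It follows that $\Phi(z)=\sqrt{2g'(|z|^2)}\,z$ is bi-Lipschitz. Further,
\[
\Phi^*\vartheta_{\varphi_0}=2g'(|z|^2)\im\sum_j\bar z_j\,dz_j=\vartheta_\varphi .
\]
If $\varphi-\psi$ is Lipschitz, then $\vartheta_\varphi-\vartheta_\psi$ is bounded, so the identity satisfies \eqref{eq:cs}.
\end{proof}

Non-standard weights exist already for $n=1$, where $\omega_\varphi$ is $\Delta\varphi$ times the area form. They come from the examples of Burago--Kleiner \cite{BK} and McMullen \cite{McM}. Recall that $\Delta\varphi=f$ has a smooth solution for every smooth $f$ on $\C$.

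\begin{thm}
\begin{enumerate}[(1)]
\item For every $\epsilon>0$ there is a non-standard weight on $\C$ with $2\le\Delta\varphi\le2(1+\epsilon)$. For it, $\T^p_\varphi$ is not isomorphic to any Gaussian Toeplitz algebra.
\item There is a family of continuum many weights on $\C$ whose Toeplitz algebras are pairwise non-isomorphic, for every $p$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By \cite{BK}, there is a continuous function $\rho:[0,1]^2\to[1,1+\epsilon]$ which is not almost everywhere equal to the Jacobian of any bi-Lipschitz map. Choose disjoint squares $z_j+r_j[0,1]^2$, far apart and with $r_j\to\infty$. Then choose $\varphi$ with the stated bounds such that $\frac12\Delta\varphi(z_j+r_j\,\cdot)\to\rho$ uniformly on $[0,1]^2$.

Suppose that $\Phi$ is a smooth Lipschitz coarse symplectomorphism from $\varphi$ to $\varphi_0$. A subsequence of the maps
\[
\Phi_j(w)=r_j^{-1}\big(\Phi(z_j+r_jw)-\Phi(z_j)\big)
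\]
converges locally uniformly to a bi-Lipschitz map $h$. For every square $\Sigma\subset[0,1]^2$, condition \eqref{eq:cs} and Stokes' theorem give
\[
\int_\Sigma\det D\Phi_j=\int_\Sigma\tfrac12\Delta\varphi(z_j+r_j\,\cdot)+O(1/r_j).
\]
The Jacobians of uniformly Lipschitz maps converge weakly under uniform convergence. Hence $\det Dh=\rho$ almost everywhere, a contradiction. The last assertion follows since all Gaussian weights are standard.

(2) Let $Y\subset\C$ be a Delone set, i.e.\ uniformly discrete and relatively dense. Choose a non-negative $\rho\in C_c^\infty(\C)$ of integral one that is positive on a large disc. Any solution of $\Delta\varphi_Y=\sum_{y\in Y}\rho(\cdot-y)$ is a weight. Suppose that $\Phi$ is a smooth Lipschitz coarse symplectomorphism from $\varphi_Y$ to $\varphi_{Y'}$, and let $\Phi_0:Y\to Y'$ be close to $\Phi$.

Fix a smooth, uniformly Lipschitz partition of unity $(\chi_y)_{y\in Y'}$ subordinate to discs of a fixed radius about the points of $Y'$. For a finite set $S\subset Y'$, put $f=\sum_{y\in S}\chi_y$. Let $\partial_rS$ be the set of points of $Y'$ within distance $r$ of both $S$ and $Y'\setminus S$, where $r$ is large and independent of $S$. The function $f$ is locally equal to $0$ or $1$ outside a fixed neighbourhood of $\partial_rS$. The two integrals on the left of \eqref{eq:volume} thus equal $\#S$ and $\#\Phi_0^{-1}(S)$, up to errors $O(\#\partial_rS)$, and the right side is $O(\#\partial_rS)$ as well. Therefore
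\[
|\#\Phi_0^{-1}(S)-\#S|\le C\,\#\partial_rS .
\]
By Whyte's theorem \cite{Why}, a quasi-isometry satisfying this for all finite $S$ is close to a bijection. So $Y$ and $Y'$ are bi-Lipschitz equivalent. Magazinov \cite{Mag} proved that the Delone sets in the plane fall into continuum many bi-Lipschitz classes. Theorem \ref{thm:main} now gives the claim.
\end{proof}

\section{Discussion}

Theorem \ref{thm:main} turns the isomorphism problem for Toeplitz algebras into a geometric one, and several geometric questions remain. We have constructed non-standard weights only for $n=1$, although we expect them in every dimension. We also do not know whether every coarse symplectomorphism of the Gaussian weight is close to a bi-Lipschitz map preserving the symplectic form almost everywhere. If so, the outer automorphism group would be a quotient of the group of those maps.

Our construction of the operator $U$ uses $K$-theory and cancellation, and gives no formula for it. An explicit quantization of bi-Lipschitz symplectic maps would in turn give explicit Weyl operators for radial weights.

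Finally, it is natural to ask for the corresponding classification of the algebras of limit operators from \cite{Ful22}, that is, of the Toeplitz algebras modulo their compact elements. Section \ref{sec:rig} relies on rank one operators and does not apply to these quotients.

\end{document}
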